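\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.24in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}

\title[Eigenvalue asymptotics for mixed-state Gabor multipliers]{A short proof of the eigenvalue asymptotics\\ for mixed-state Gabor multipliers}
\author{Claude}
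\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Feichtinger, Halvdansson and Luef gave an asymptotic formula for the number of eigenvalues near $1$ of a mixed-state Gabor multiplier on a dilated domain. We derive it from an exact identity which writes this number as a sum with one term for each lattice point of the domain. By the frame condition, the terms far from the boundary are close to the trace of the window, and the formula follows by averaging. Neither operator convolutions nor a computation of the trace of the squared multiplier is needed. The proof applies to every domain for which the formula is valid for all thresholds, including all compact Jordan measurable sets of positive measure. An example shows that the formula fails for general compact sets, for which it was originally stated.
\end{abstract}

\maketitle

\section{Introduction}
Quantum harmonic analysis, which goes back to Werner \cite{Werner1984}, allows the window functions of time-frequency analysis to be replaced by operators. On a lattice $\Lambda \subset \R^{2d}$ this leads to the \emph{mixed-state Gabor multipliers} of \cite{Skrettingland2020, FHL},
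$$
G_{\Omega,\Lambda}^S = \sum_{\lambda \in \Omega \cap \Lambda} \pi(\lambda) S \pi(\lambda)^*.
$$
Here $\Omega \subset \R^{2d}$ is compact, $S$ is a positive trace-class operator on $L^2(\R^d)$ and $\pi(x,\omega)\psi(t) = e^{2\pi i \omega \cdot t}\psi(t-x)$. If the sum over the whole lattice is the identity, the multiplier should resemble a projection when $\Omega$ is large. The main theorem of Feichtinger, Halvdansson and Luef on these operators \cite[Theorem 4.8]{FHL}, which extends a rank-one result of Feichtinger and Nowak \cite{FN2003}, expresses this through the eigenvalues $\lambda_k^{R\Omega}$ of $G_{R\Omega,\Lambda}^S$: for each $\delta \in (0,1)$,
\begin{equation}\label{eq:main}
\frac{\#\{k : \lambda_k^{R\Omega} > 1-\delta\}}{|R\Omega \cap \Lambda| \tr(S)} \to 1 \quad \text{as } R \to \infty.
\end{equation}

The proof in \cite{FHL} uses the method of two traces, familiar from Landau's work \cite{Landau}, in the form given to it in \cite{AGR, LS}. For a multiplier $G$, one bounds the difference between the eigenvalue count and $\tr(G)$ in terms of $\tr(G - G^2)$, expands $\tr(G^2)$ as a double sum of an operator-operator convolution, proves a summation formula for that convolution and finds the asymptotics of the double sum. Other approaches to related results use Schatten quasi-norms of Hankel operators, which give strong error bounds under decay and regularity assumptions \cite{MRSV}, or Berezin-Lieb inequalities together with convergence of Berezin transforms \cite{CM}.

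In Section \ref{sec:proof} we compute the count itself instead. With $F = R\Omega \cap \Lambda$, it is exactly
$$
\sum_{\lambda \in F} \tr\big(S\, g(G_{F-\lambda,\Lambda}^S)\big), \qquad g(t) = \begin{cases} 1/t & \text{if } t > 1-\delta,\\ 0 & \text{otherwise.}\end{cases}
$$
Seen from a typical point $\lambda$, the set $F$ looks like the whole lattice and the multiplier looks like the identity. A typical term is therefore close to $g(1)\tr(S) = \tr(S)$, which gives \eqref{eq:main}.

The ingredients have precedents. Averaging spectral measures over a base point and passing to a local limit is a standard method for large graphs \cite{BL}, and traces of the form $\tr(G g(G))$ appear in the Szeg\H{o}-type theorems of \cite{FN2001, CM}. The identity is also a variant of the formula $\dim \operatorname{span}\{f_i\} = \sum_i \langle f_i, \tilde{f}_i\rangle$ for a finite frame and its canonical dual, whose terms are averaged in the density theory of \cite{BCHL}. Our contribution is to show that these ideas give \eqref{eq:main} directly from the definitions.

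One hypothesis has to be corrected. In \cite{FHL}, \eqref{eq:main} is stated for every compact $\Omega$ whose dilates exhaust $\R^{2d}$, and in that generality it is false. The proof there tacitly uses that the sets $R\Omega \cap \Lambda$ satisfy the F{\o}lner condition, and we assume only this. In Section \ref{sec:hypotheses} we give a counterexample and show that, for each $S$, our proof covers every $\Omega$ for which \eqref{eq:main} holds for all $\delta$. This is a lattice counterpart of a characterization by Schroth \cite{Schroth} for operator convolutions on locally compact groups. We end by noting that the argument also applies to frames which are not tight.

\subsubsection*{Notation:}
We write $|E|$ for the number of elements of a finite set and for the Lebesgue measure of any other set, and $\chi_E$ for the indicator function. A lattice is a set $\Lambda = M\Z^{2d}$ with $M$ invertible, and the letters $E, F, K$ are reserved for its finite subsets from now on. The statement $w(E) \to L$ as $E \uparrow \Lambda$ means that for each $\varepsilon > 0$ there is a $K$ such that $|w(E) - L| < \varepsilon$ whenever $E \supset K$. Eigenvalues are counted with multiplicity, and $(\varphi \otimes \varphi)\psi = \langle \psi, \varphi\rangle \varphi$.

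\section{Preliminaries}
This section fixes the definitions. No result of \cite{FHL} is used in any of our proofs.

\subsection{Operator theory}
A positive compact operator $G$ has an orthonormal basis of eigenvectors $(h_k)_k$ with eigenvalues $t_k \geq 0$. For a bounded real function $g$, the operator $g(G)$ is defined by $g(G)h_k = g(t_k)h_k$. This construction commutes with unitary conjugation. For a unit vector $\varphi$ we have
$$
\langle g(G)\varphi, \varphi\rangle = \int g \, d\mu,
$$
where the \emph{spectral measure} $\mu$ of $G$ at $\varphi$ is the probability measure that places mass $|\langle \varphi, h_k\rangle|^2$ at each $t_k$. We expand the positive trace-class operator $S$ as $\sum_n s_n (\varphi_n \otimes \varphi_n)$ with $s_n > 0$ and $(\varphi_n)_n$ orthonormal. Then, for bounded $T$,
\begin{equation}\label{eq:trace}
\tr(ST) = \sum_n s_n \langle T\varphi_n, \varphi_n\rangle, \qquad |\tr(ST)| \leq \Vert T \Vert \tr(S).
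\end{equation}

\subsection{Mixed-state Gabor multipliers}
The operator translations $\alpha_z(T) = \pi(z)T\pi(z)^*$ satisfy $\alpha_z \alpha_{z'} = \alpha_{z+z'}$. With $S$ and $\Lambda$ fixed, we abbreviate
$$
G_F = \sum_{\lambda \in F} \alpha_\lambda(S), \qquad F_R = R\Omega \cap \Lambda,
$$
so that $G_{R\Omega,\Lambda}^S = G_{F_R}$. The number of eigenvalues of $G_F$ larger than $1-\delta$ is denoted by $N_\delta(F)$. We assume throughout that $F_R$ is non-empty for large $R$, since otherwise \eqref{eq:main} has no meaning. The following terminology is that of \cite{FHL}.

\begin{definition}
A positive trace-class operator $S$ is a \emph{density operator with respect to} $\Lambda$ if
\begin{equation}\label{eq:frame}
\sum_{\lambda \in \Lambda} \langle \alpha_\lambda(S)\psi, \psi\rangle = \Vert \psi \Vert^2 \qquad \text{for all } \psi \in L^2(\R^d).
\end{equation}
\end{definition}
The terms in \eqref{eq:frame} are non-negative, so $0 \leq G_F \leq I$ for all $F$. The trace of $S$ is positive but need not be $1$.

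\subsection{The F{\o}lner condition}
For $\nu \in \Lambda$, let $\partial_\nu F = \{\lambda \in F : \lambda + \nu \notin F\}$. The sets $F_R$ satisfy the \emph{F{\o}lner condition} if, for each $\nu \in \Lambda$,
\begin{equation}\label{eq:folner}
\frac{|\partial_\nu F_R|}{|F_R|} \to 0 \quad \text{as } R \to \infty.
\end{equation}

\section{Counting eigenvalues of mixed-state Gabor multipliers}\label{sec:proof}
Here we prove the main theorem and then check its hypothesis for Jordan measurable domains.

\subsection{The main theorem}
\begin{theorem}\label{thm:main}
Suppose that $S$ is a density operator with respect to $\Lambda$ and that $\Omega \subset \R^{2d}$ is a compact set for which the sets $F_R = R\Omega \cap \Lambda$ satisfy the F{\o}lner condition. Then \eqref{eq:main} holds for every $\delta \in (0,1)$.
\end{theorem}

The first of two lemmas distributes a trace over the points of $F$, and the second finds the share of a point far from the boundary.

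\begin{lemma}\label{lemma:identity}
For every bounded real function $g$,
$$
\tr\big(G_F\, g(G_F)\big) = \sum_{\lambda \in F} \tr\big(S\, g(G_{F-\lambda})\big).
$$
\end{lemma}
\begin{proof}
The left-hand side is $\sum_{\lambda \in F} \tr(\alpha_\lambda(S) g(G_F))$. Apply the unitary conjugation $\alpha_{-\lambda}$ inside each trace and use that $\alpha_{-\lambda}(G_F) = G_{F-\lambda}$.
\end{proof}

\begin{lemma}\label{lemma:limit}
Let $S$ satisfy \eqref{eq:frame} and let $g : [0,1] \to \R$ be bounded and continuous at $1$. Then $\tr(S\, g(G_E)) \to g(1)\tr(S)$ as $E \uparrow \Lambda$.
\end{lemma}
\begin{proof}
The spectral measure of $G_E$ at $\varphi_n$ is a probability measure on $[0,1]$ whose mean $\langle G_E\varphi_n, \varphi_n\rangle$ tends to $1$ by \eqref{eq:frame}. For each $\eta > 0$, its mass on $[0,1-\eta]$ is thus at most $(1 - \langle G_E\varphi_n, \varphi_n\rangle)/\eta \to 0$. Hence $\langle g(G_E)\varphi_n, \varphi_n\rangle \to g(1)$ for each $n$. These numbers are bounded by $\Vert g \Vert_\infty$ and $(s_n)_n$ is summable, so we may pass to the limit in \eqref{eq:trace}.
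\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $g(t) = 1/t$ for $t > 1-\delta$ and $g(t) = 0$ otherwise, and put $w(E) = \tr(S\, g(G_E))$. Since $tg(t)$ is the indicator function of $\{t > 1-\delta\}$, Lemma \ref{lemma:identity} gives
$$
N_\delta(F_R) = \sum_{\lambda \in F_R} w(F_R - \lambda).
$$
Given $\varepsilon > 0$, Lemma \ref{lemma:limit} provides a finite set $K$ with $|w(E) - \tr(S)| < \varepsilon$ for all $E \supset K$. We have $F_R - \lambda \supset K$ unless $\lambda \in \partial_\nu F_R$ for some $\nu \in K$, and $|w| \leq \Vert g \Vert_\infty \tr(S)$ in any case. Therefore
$$
\left| \frac{N_\delta(F_R)}{|F_R|} - \tr(S) \right| \leq \varepsilon + 2\Vert g \Vert_\infty \tr(S) \sum_{\nu \in K} \frac{|\partial_\nu F_R|}{|F_R|}.
$$
The finite sum tends to zero by \eqref{eq:folner}, and $\varepsilon$ was arbitrary.
\end{proof}

\begin{remark}
This argument takes the place of \cite[Lemmas 4.9--4.14]{FHL}, and of the convolution calculus and summation formula \cite[Propositions 3.6 and 4.4]{FHL} on which they rest. The link between the two proofs is that the defects $1 - \langle G_{F-\lambda}\varphi_n, \varphi_n\rangle$, weighted by $s_n$ and summed over $n$ and $\lambda \in F$, add up to the classical error term $\tr(G_F - G_F^2)$. Evaluating that quantity is useful for rates of convergence, which we do not address, but it is not needed for the limit.
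\end{remark}

\subsection{Jordan measurable domains}
For the domains met in practice, the F{\o}lner condition follows from a standard volume count.

\begin{corollary}\label{cor:jordan}
If $\Omega$ is compact with $|\Omega| > 0$ and its boundary $\partial\Omega$ has measure zero, then \eqref{eq:main} holds for every density operator with respect to $\Lambda$ and every $\delta \in (0,1)$.
\end{corollary}
\begin{proof}
Let $Q = M[0,1)^{2d}$. The cells $(\lambda + Q)/R$, $\lambda \in \Lambda$, partition $\R^{2d}$ and have volume $|Q|R^{-2d}$. Thus $|Q|R^{-2d}|F_R|$ is a Riemann sum for $\chi_\Omega$ and tends to $|\Omega| > 0$. If $\lambda \in \partial_\nu F_R$, the segment from $\lambda/R$ to $(\lambda+\nu)/R$ meets $\partial\Omega$, so the cell of $\lambda$ lies within distance $(|\nu| + \diam Q)/R$ of $\partial\Omega$. The measure of this neighborhood tends to zero because $\partial\Omega$ is a compact null set. Hence $R^{-2d}|\partial_\nu F_R| \to 0$, and Theorem \ref{thm:main} applies.
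\end{proof}

Taking $S = \varphi \otimes \varphi$ gives the result for ordinary Gabor multipliers, as studied in \cite{FN2003}, for any $\varphi \in L^2(\R^d)$ that generates a tight Gabor frame with constant $1$.

\section{The role of the hypotheses}\label{sec:hypotheses}
The proof is now complete, and this section examines its scope. We first show that nothing was lost by assuming the F{\o}lner condition, and then consider what remains without tightness.

\subsection{A counterexample for general compact sets}
The proof of \cite[Lemma 4.13]{FHL} uses that, for fixed $R_0$, a proportion tending to one of the points $\lambda \in F_R$ satisfy $\lambda - F_{R_0} \subset F_R$. When the dilates of $\Omega$ exhaust $\R^{2d}$, each $-\nu \in \Lambda$ belongs to some $F_{R_0}$, so this implies \eqref{eq:folner}. Theorem \ref{thm:main} thus covers every domain for which that step is valid. Compactness and exhaustion alone do not suffice, even if the dilates are increasing and $\tr(S) = 1$.

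\begin{example}
Let $d = 1$, $\Lambda = \Z^2$ and $\nu = (1,0)$. The functions $e_\lambda = \pi(\lambda)\chi_{[0,1]}$ form an orthonormal basis of $L^2(\R)$. With $P_\lambda = e_\lambda \otimes e_\lambda$, the operator $S = \frac12(P_0 + P_{-\nu})$ is therefore a density operator of trace $1$, and
$$
G_F = \sum_{\lambda \in \Lambda} \frac{\chi_F(\lambda) + \chi_F(\lambda+\nu)}{2}\, P_\lambda, \qquad N_{1/2}(F) = |F| - |\partial_\nu F|.
$$

Choose a compact set $C \subset (0,1)$ of positive measure that contains no rational number. For odd $m \geq 1$, let $J_m$ be the set of odd integers $n$ with $\dist(n, mC) \leq 1$. Then $J_m \subset [1,m]$, and $|J_m| \geq m|C|/2$ because the intervals $[n-1,n+1]$, $n \in J_m$, cover $mC$. Put
\begin{align*}
D &= C \cup \{ n/m : m \geq 1 \text{ odd},\ n \in J_m \},\\
\Omega &= [-1,1]^2 \cup \{ (x, sx) : 0 \leq x \leq 2,\ s \in D \}.
\end{align*}
Each neighborhood of $C$ contains all but finitely many points of $D$, so $D$ is compact. Hence $\Omega \subset [-2,2]^2$ is compact. It is also star-shaped about the origin, which is an interior point, so its dilates increase to $\R^2$.

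Let $m$ be odd with $R < m \leq 2R$ and let $n \in J_m$. Then $(m,n) \in R\Omega$. On the other hand $(m+1,n) \notin R\Omega$, because $m + 1 > R$ and $n/(m+1)$ has an even denominator in lowest terms, while the rationals in $D$ have odd denominators. It follows that
$$
|\partial_\nu F_R| \geq \frac{|C|}{2} \sum_{\substack{R < m \leq 2R\\ m \text{ odd}}} m = \Big(\frac{3|C|}{8} + o(1)\Big) R^2.
$$
Since $|F_R| \leq (4R+1)^2$, we conclude that
$$
\limsup_{R \to \infty} \frac{N_{1/2}(F_R)}{|F_R|\tr(S)} \leq 1 - \frac{3|C|}{128} < 1.
$$
\end{example}

The failure is caused by sampling. In the continuous setting of \cite{LS, Schroth}, the dilates of any set of finite positive measure satisfy the corresponding F{\o}lner condition, since translation is continuous in $L^1$.

\subsection{Necessity of the F{\o}lner condition}
A given window only detects the directions in
$$
\Lambda_S = \{\nu \in \Lambda : \tr(S\alpha_\nu(S)) > 0\}.
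$$
Once this is taken into account, the hypothesis used in our proof is also necessary.

\begin{proposition}
Fix a density operator $S$ with respect to $\Lambda$ and a compact set $\Omega$.
\begin{enumerate}[label=(\roman*)]
\item The limit \eqref{eq:main} holds for all $\delta \in (0,1)$ if and only if \eqref{eq:folner} holds for all $\nu \in \Lambda_S$.
\item It holds for all $\delta \in (0,1)$ and all density operators with respect to $\Lambda$ if and only if \eqref{eq:folner} holds for all $\nu \in \Lambda$.
\end{enumerate}
\end{proposition}
\begin{proof}
Item (i): If $\nu \notin \Lambda_S$, then $\langle \alpha_\nu(S)\varphi_n, \varphi_n\rangle = 0$ for all $n$ by \eqref{eq:trace}. The means $\langle G_E\varphi_n, \varphi_n\rangle$, which control the convergence in Lemma \ref{lemma:limit}, thus depend only on $E \cap \Lambda_S$. We may therefore take $K \subset \Lambda_S$ in the proof of Theorem \ref{thm:main}, and this proves sufficiency.

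Conversely, assume \eqref{eq:main} for all $\delta$. Since $\tr(G_F^2) = \int_0^1 2(1-\delta)N_\delta(F)\,d\delta$, Fatou's lemma gives
$$
\liminf_{R \to \infty} \frac{\tr(G_{F_R}^2)}{|F_R|} \geq \tr(S).
$$
We always have $G_{F-\lambda} \leq I$. For $\lambda \in \partial_\nu F$ we even have $G_{F-\lambda} \leq I - \alpha_\nu(S)$, since $\nu \notin F - \lambda$. Lemma \ref{lemma:identity} with $g(t) = t$ then yields
$$
\frac{\tr(G_{F_R}^2)}{|F_R|} \leq \tr(S) - \frac{|\partial_\nu F_R|}{|F_R|}\tr(S\alpha_\nu(S)).
$$
The two inequalities force \eqref{eq:folner} for $\nu \in \Lambda_S$.

Item (ii): Sufficiency is Theorem \ref{thm:main}. For necessity, let $\nu \in \Lambda$. Then $T = \frac12(S + \alpha_\nu(S))$ is a density operator with $\tr(T\alpha_\nu(T)) \geq \frac14\tr(S^2) > 0$. Hence $\nu \in \Lambda_T$, and we apply (i) to $T$.
\end{proof}

\subsection{Frames that are not tight}
The method of two traces depends on the eigenvalues clustering at $0$ and $1$. The argument of Section \ref{sec:proof} does not, and without tightness it gives a Szeg\H{o}-type formula in the spirit of \cite{Bedos, FN2001}.

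\begin{proposition}
Let $S$ be positive and trace-class, and suppose that $G_\Lambda = \sum_{\lambda \in \Lambda}\alpha_\lambda(S)$ converges weakly with $G_\Lambda \leq B I$. If the sets $F_R$ satisfy the F{\o}lner condition and $g : [0,B] \to \R$ is continuous, then
$$
\frac{\tr\big(G_{F_R}\, g(G_{F_R})\big)}{|F_R|} \to \tr\big(S\, g(G_\Lambda)\big) \quad \text{as } R \to \infty.
$$
\end{proposition}
\begin{proof}
Since $\Vert (G_\Lambda - G_E)\psi \Vert^2 \leq B\langle (G_\Lambda - G_E)\psi, \psi\rangle$, we have $G_E \to G_\Lambda$ strongly as $E \uparrow \Lambda$. The operators are uniformly bounded, so $g(G_E) \to g(G_\Lambda)$ strongly for polynomials $g$, and then for continuous $g$ by uniform approximation. By \eqref{eq:trace}, $\tr(S\,g(G_E)) \to \tr(S\,g(G_\Lambda))$. Now apply Lemma \ref{lemma:identity} and average as in the proof of Theorem \ref{thm:main}, with this limit in place of Lemma \ref{lemma:limit}.
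\end{proof}

\end{document}
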